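\documentclass[11pt]{amsart}
\usepackage{amssymb, mathrsfs, bbm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{example}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fM}{\mathfrak M}
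\newcommand{\fN}{\mathfrak N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\U}{\mathfrak U}
\newcommand{\Z}{\mathfrak Z}
\newcommand{\State}{\mathscr H}
\newcommand{\tX}{\mathtt X}
\newcommand{\tY}{\mathtt Y}
\newcommand{\tZ}{\mathtt Z}
\newcommand{\Mbar}{\overline M}
\newcommand{\CR}{\CC^\times_R}
\newcommand{\one}{\mathbbm 1}
\newcommand{\bv}{\mathbf v}
\newcommand{\br}{\mathbf r}
\newcommand{\ot}{\otimes}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\tdch}{\mathrm{tdch}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Units and homogeneity for GLSM invariants]{Units and homogeneity for general GLSM invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

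\begin{abstract}
Favero and Kim showed that the invariants of a gauged linear sigma model form a cohomological field theory with unit when the stability parameter is large and the R-charge satisfies two conditions. We remove both conditions on the R-charge, and we prove that the invariants are homogeneous for every model and every stability. For arbitrary stability we give a necessary and sufficient condition for a unit to exist. It holds for all Calabi--Yau models and fails in an explicit example. The proofs rest on a purity theorem for Chern characters of Koszul factorizations, a lower bound for the grading of the state space, and a degeneration of the source curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A gauged linear sigma model (GLSM) is a tuple $(V,\Gamma,\chi,w,\nu)$. It determines a group $G=\ker\chi$ with a character $\theta=\nu|_G$, an orbifold $\cX=[V^{ss}/G]$, and a function $w$ on $\cX$ with proper critical locus. Complete intersections and Landau--Ginzburg (LG) orbifolds give the basic examples.

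To a GLSM and a stability parameter $\varepsilon\in[0+,\infty]$, Favero and Kim \cite{FK} attach a state space and invariants
\[
\State=\HH^*(I\cX,(\Omega^\bullet_{I\cX},dw)),\qquad
\Omega_{g,r,d}:\State^{\ot r}\to H^*(\Mbar_{g,r}).
\]
They prove in general that $\Omega_{g,r}=\sum_dQ^d\Omega_{g,r,d}$ satisfies the covariance and gluing axioms of a cohomological field theory. A \emph{unit}, in the sense of \cite{Pan18}, is an element $\one$ satisfying the two remaining axioms
\begin{equation}\label{eq:unit}
\Omega_{g,r+1}(\gamma,\one)=\rho_f^*\Omega_{g,r}(\gamma),\qquad
\Omega_{0,3}(\gamma_1,\gamma_2,\one)=\eta(\gamma_1,\gamma_2).
\end{equation}
Here $\rho_f$ forgets the last marking and $\eta$ is the pairing on $\State$. The main theorem of \cite{FK} provides a unit under three hypotheses. The first is $\varepsilon=\infty$. The other two ask for a central R-charge $\CR\subset\Gamma$ whose weights $c_i$ on $V$ satisfy $0\le c_i\le d_w$, where $d_w$ is the weight of $w$, and for which $\cX^{\CR}=[(V^{ss})^{\CR}/G]$.

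We determine exactly when a unit exists, and we settle homogeneity. Write $c_1(d)=d(\det V)$. The degree $d$, the grading of $\State$ and the central charge $\hat c$ are normalized by a canonical R-charge (see \S\ref{sec:charge}), which agrees with the one in \cite{FK} under the hypotheses made there. We allow the unit to have coefficients in the Novikov ring.

\begin{Thm}\label{thm:main}
Let $(V,\Gamma,\chi,w,\nu)$ be any GLSM.
\begin{enumerate}
\item For every $\varepsilon$ the invariants are homogeneous:
\[
\deg\Omega_{g,r,d}(\gamma_1,\dots,\gamma_r)=\sum_i\deg\gamma_i-2c_1(d)+2(g-1)\hat c .
\]
\item For $\varepsilon=\infty$ they form a cohomological field theory with unit $\one\in\State$.
\item There are polynomials $\bv_d(z)\in\State[z]$, independent of $\varepsilon$ and of degree at most $-c_1(d)$ in $z$, with the following property. The invariants for $\varepsilon$ form a cohomological field theory with unit if and only if $\bv_d(z)$ is constant whenever $d(\theta)\le 1/\varepsilon$. In that case
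\[
\one=\sum_{d(\theta)\le1/\varepsilon}Q^d\bv_d .
\]
\item If $\det V|_G$ is a nonnegative multiple of $\theta$ as a rational character, there is a unit for every $\varepsilon$. This includes every Calabi--Yau GLSM.
\end{enumerate}
\end{Thm}

The hypothesis on $\varepsilon$ in (2) cannot be dropped: Proposition~\ref{prop:counter} gives a GLSM which has no unit for $\varepsilon\le1$. When there is no unit, Theorem~\ref{thm:tails} takes the place of \eqref{eq:unit}.

Homogeneity was known in special cases. Favero and Kim show that, for convex hybrid models, one graded component of their invariants is a homogeneous theory \cite[Theorem 5.11]{FK}. We show that all other components vanish, for every model. For Koszul factorizations of zero, the analogous purity statement in Chow groups is due to Polishchuk--Vaintrob \cite{PV1}; see also Chiodo \cite{Chi}. Homogeneity of the theory \cite{PV2} for affine LG models was proved by Polishchuk \cite{Pol} for homogeneous and certain quasihomogeneous polynomials, and in \cite{HPSV} for invertible polynomials with maximal symmetry group.

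For units at finite $\varepsilon$, the closest work is that of Ciocan-Fontanine and Kim \cite{CK1,CK2}. They treat quasimaps with no superpotential and show that, for semi-positive targets, a multiple of the fundamental class satisfies the string equation. Other constructions of GLSM invariants, in various degrees of generality, appear in \cite{FJR,KL,TX,CZ,KPark}. We make no comparison with them here.

Our proof has three steps. The first is purity of the virtual class, which we obtain by computing in two ways the trace of the transposition on the tensor square of a Koszul factorization. This adapts the Adams operation argument of Gillet--Soul\'e \cite{GS}; Adams operations on matrix factorizations were introduced in \cite{BMTW}. The second step shows that $\State$ has no classes of negative degree. To our knowledge, this question was first raised for affine LG models by He--Shen \cite{HS}.

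The third step replaces the Hecke modification of \cite{FK}, which is where the hypotheses on the R-charge were used. We degenerate the source curve so that an unmarked projective line, a \emph{cap}, bubbles off at a moving point. The cap contributes $\bv_d(z)$, with $z$ replaced by a cotangent class. In degree zero the first two steps leave no room for a positive power of $z$, so $\bv_0$ is the unit. Caps are a form of Givental's graph spaces, which also underlie \cite{CK1,CK2}, and they play the role of the vacuum in Teleman's work \cite{Tel}.

\subsection{Structure of the paper}
In \S\ref{sec:glsm} we recall GLSMs and their quasimaps and introduce the canonical R-charge. Purity is proved in \S\ref{sec:purity}. In \S\ref{sec:inv} we bound the grading, deduce homogeneity and define $\bv_d(z)$. The degeneration, the remaining parts of Theorem~\ref{thm:main} and the examples are in \S\ref{sec:cohft}. Appendix~\ref{sec:sep} reduces integrals over non-separated stacks to integrals of forms on orbifolds.

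\subsection{Notation and conventions}
We work over $\CC$. Deligne--Mumford (DM) stacks have separated diagonal but may fail to be separated. An \emph{orbifold} is a separated smooth complex analytic DM stack. Our two main external inputs are the properness theorem of \cite{FJR} and the construction of \cite{FK}. They are recalled in Theorem~\ref{thm:FJR} and \S\ref{sec:vir}.

\section{Gauged linear sigma models}\label{sec:glsm}

\subsection{Input data}
We use the definition of \cite[\S2.1]{FK}. Thus $\Gamma\subseteq GL(V)$ is reductive, $\chi:\Gamma\to\CC^\times$ is a surjective character with kernel $G$, the polynomial $w$ satisfies $w(av)=\chi(a)w(v)$ for $a\in\Gamma$, and $\nu$ is a rational character of $\Gamma$. With $\theta=\nu|_G$, one requires that
\[
V^{ss}:=V^{ss}(\nu)=V^{ss}(\theta)=V^s(\theta)
\]
and that the critical locus $Z(dw)\subseteq\cX=[V^{ss}/G]$ be proper. We assume $Z(dw)\neq\emptyset$, since otherwise $\State=0$. The group $\Gamma$ is generated by $G$ and a central torus $\CR$. Restriction of rational characters $\widehat\Gamma_\QQ\to\widehat G_\QQ$ is surjective with kernel $\QQ\chi$. We write $\fg$ for the Lie algebra of $G$.

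\subsection{The canonical R-charge}\label{sec:charge}
Let $F=\{v\in V^{ss}:\Gamma v=Gv\}$. For $v\in F$ the stabilizer $\Gamma_v$ has dimension one and meets $G$ in a finite group, so its identity component is a torus. Let $\xi_v$ be the unique element of its Lie algebra with $\chi(\xi_v)=1$. It is centralized by $\Gamma_v$, but it need not be central in $\Gamma$.

\begin{Lemma}\label{lem:charge}
Every semistable critical point of $w$ lies in $F$. For $\lambda\in\widehat\Gamma_\QQ$, the rational number $\lambda(\xi_v)$ does not depend on $v\in F$. It vanishes for $\lambda=\nu$.
\end{Lemma}

\begin{proof}
The torus $\Gamma/G$ acts on the coarse space $X$ of $\cX$ with fixed locus $F/G$. As $V^{ss}(\nu)=V^{ss}(\theta)$, there is an invariant affine morphism $X\to V/\!\!/_\nu\Gamma$. Every orbit closure in $X$ is therefore affine. Hence every proper invariant closed subset of $X$ is fixed pointwise. This applies to the critical locus, which proves the first claim. It also applies to the fiber $X_0$ of the projective morphism $X\to\Spec\CC[V]^G$ over the origin.

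Scalar multiplication on $V$ induces a second action on $X$, commuting with the first. It makes $H^0(X,\cO)$ a graded domain which is finite over $\CC[V]^G$. This ring is thus nonnegatively graded, with $\CC$ in degree zero. By Stein factorization $X_0$ is connected. The closed set $F/G$ contains $X_0$ and is preserved by scaling, and every scaling orbit has a limit in $X_0$. So $F/G$ is connected.

The element $\xi_v$ is the unique solution of the linear equations $\xi v=0$, $\chi(\xi)=1$, so it varies continuously with $v\in F$. Thus $\lambda(\xi_v)$ is a continuous rational-valued function on $F/G$, and it is constant. Finally, some semi-invariant whose weight is a positive multiple of $\nu$ is nonzero at $v$. This gives $\nu(\xi_v)=0$.
\end{proof}

For $\lambda\in\widehat G_\QQ$, let $\tilde\lambda\in\widehat\Gamma_\QQ$ be the unique extension with $\tilde\lambda(\xi_v)=0$. In particular $\tilde\theta=\nu$. Put
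\[
q=\mathrm{tr}(\xi_v|V),\qquad \hat c=\dim\cX-2q .
\]

\subsection{Landau--Ginzburg quasimaps}\label{sec:qmaps}
An LG quasimap $(C,P,\kappa,u)$ consists of a prestable $r$-pointed orbicurve of genus $g$ with sections of its marking gerbes, a $\Gamma$-bundle $P$ with representable classifying map, an isomorphism $\kappa:P(\CC_\chi)\cong\omega_C^{\log}$, and a section $u$ of $P(V)$. The points where $u$ is unstable are called base points. There must be finitely many, and none may be special, that is, a node or a marking. If $dw(u)=0$ we speak of a quasimap to $Z(dw)$. We write $\underline C$ for the coarse curve.

The \emph{length} $l(p)$ of a point $p$ is the minimum of $\mathrm{ord}_pf(u)/m$ over the semi-invariants $f$ of weight $m\nu$ with $m>0$. It vanishes unless $p$ is a base point. The \emph{level} of a subcurve $D$ is $\ell(D)=\deg P(\CC_\nu)|_D$. It is at least the sum of the lengths of the points of $D$. The \emph{degree} of the quasimap is the linear function
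\[
d:\widehat G_\QQ\to\QQ,\qquad d(\lambda)=\deg P(\CC_{\tilde\lambda}).
\]
In particular $\ell(C)=d(\theta)$.

\begin{Rmk}
In \cite{FK} the degree is defined using the extension of $\lambda$ which is trivial on $\CR$. The two degrees differ by $2g-2+r$ times a fixed linear function. This only relabels the invariants, in a way that respects gluing. If $\cX^{\CR}=[(V^{ss})^{\CR}/G]$, then $\xi_v$ generates $\CR$ and the two degrees coincide.
\end{Rmk}

We replace $\varepsilon$ by $s=1/\varepsilon\in\QQ_{\ge0}\cup\{\infty\}$.

\begin{Def}\label{def:stable}
An LG quasimap is \emph{$s$-stable} if $l(p)\le s$ for all $p$, every rational component with one special point has level greater than $s$, and every rational component with two special points has positive level.
\end{Def}

Special points are counted on the normalization, and we never use the types $(g,r)=(0,0),(1,0)$. For $0<s<\infty$ this is the $\varepsilon\nu$-stability of \cite[Definition 2.6]{FK}. The values $s=0$ and $s=\infty$ give $\infty$-stability and $0+$-stability. In bounded degree they agree with all small and all large $s$ respectively, so in proofs we may take $0<s<\infty$.

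\begin{Thm}[{\cite[Theorems 1.1.1 and 5.3.1]{FJR}}]\label{thm:FJR}
The $s$-stable LG quasimaps of type $(g,r,d)$ form a separated DM stack of finite type. The closed substack $\Z_{g,r,d}$ of quasimaps to $Z(dw)$ is proper.
\end{Thm}

We also need a version with a parametrization. An \emph{$s$-stable pair} is an LG quasimap with all lengths at most $s$, together with a morphism $\phi:\underline C\to\PP^N$, such that the components contracted by $\phi$ satisfy the level inequalities of Definition~\ref{def:stable}. Enlarge the GLSM to $V\oplus\CC^{N+1}$, with group $\Gamma\times\CC^\times$ and character $\nu+k\cdot\mathrm{id}$, where $k>s$. A base point of the new factor would have length greater than $s$, and a component not contracted by $\phi$ has level greater than $s$. So the stable quasimaps of this GLSM are exactly the stable pairs, and Theorem~\ref{thm:FJR} applies to them.

\begin{Lemma}\label{lem:degrees}
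Let $\mathrm{Eff}$ be the monoid generated by the degrees of LG quasimaps to $Z(dw)$. Then $d(\theta)>0$ for every nonzero $d\in\mathrm{Eff}$, and only finitely many $d\in\mathrm{Eff}$ have $d(\theta)$ below a given bound.
\end{Lemma}

\begin{proof}
Since $V^{ss}(\theta)=V^s(\theta)$, we have $V^{ss}(\lambda)=V^{ss}$ for all $\lambda$ in a neighborhood of $\theta$ in $\widehat G_\QQ$. Fix such a $\lambda$ and a point $v\in F$. Some $G$-semi-invariant of weight $m\lambda$, with $m>0$, is nonzero at $v$. Taking a $\CR$-homogeneous part, we may assume that it is $\Gamma$-semi-invariant. Its weight kills $\xi_v$ and so equals $m\tilde\lambda$.

Apply this at a general point of each component of a quasimap to $Z(dw)$. We get $d(\lambda)\ge0$. Thus $\mathrm{Eff}$ lies in the cone dual to a neighborhood of $\theta$. It also lies in a lattice, because the orders of the orbifold points of $C$ are bounded by those of $\cX$. Both claims follow.
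\end{proof}

The Novikov ring $\Lambda$ is the ring of formal sums $\sum_{d\in\mathrm{Eff}}a_dQ^d$ with $a_d\in\CC$. It is a complete local ring.

\section{Purity of the Todd--Chern class}\label{sec:purity}

\subsection{A formula for the Chern character}\label{sec:formula}
Let $\tX$ be a smooth DM stack of finite type with a regular function $W$. Let $\cR$ be the Thom--Sullivan--Godement resolution of $\cO_\tX$. It is a flat resolution by a sheaf of commutative dg algebras, and its components remain acyclic after tensoring with a vector bundle. The de Rham differential extends to a derivation $\cR\to\Omega^1_\tX\ot\cR$ which supercommutes with the differential $d_\cR$. See \cite[Remarks 3.5 and B.8, Appendix C]{FK}.

Let $E$ be a vector bundle of rank $n$ with a section $\sigma$. Consider the algebra $\cK=\wedge^\bullet E^\vee\ot\cR$, with $E^\vee$ in degree $-1$ and with differential $\delta_0=\iota_\sigma+d_\cR$. Let $\tau$ be a global section of degree $-1$ with $\delta_0\tau=W$. The factorization $\KK(E,\tau,\sigma)$ of \cite{FK} is $(\cK,\delta_0+\tau)$. Ordinary Koszul factorizations arise when $\tau$ is a section of $E^\vee$.

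For a local section $e$ of $E$, the contraction $\iota_e\tau$ is a cocycle of degree zero. It defines a function in $\mathcal H^0(\cK)=\cO_{Z(\sigma)}$. Let $Z(\sigma,\tau)\subseteq Z(\sigma)$ be the common zero locus of these functions. This is the support of the factorization. Fix a closed substack $\tZ$ containing it.

Introduce a variable $y$ of degree $2$ and put $\delta=\delta_0+y\tau$, so that $\delta^2=yW$. Away from $\tZ$ the identity is locally null-homotopic:
\begin{equation}\label{eq:homotopy}
\begin{aligned}
[\delta,\varphi]&=1 &&\text{if $\varphi\in E^\vee$ and $\varphi(\sigma)=1$},\\
[\delta,y^{-1}\iota_e+a]&=1 &&\text{if $a\in\cK^{-1}$ and $\iota_e\tau=1-\delta_0a$}.
\end{aligned}
\end{equation}

By acyclicity, $E\ot\cR$ has a connection compatible with the derivation of $\cR$. Extend it to a connection $\nabla$ on $\cK$. Put $\cE=\Omega^\bullet_\tX\ot\mathcal End_\cR(\cK)$, where $\Omega^1_\tX$ has degree $-1$, and give $\cE[y^{\pm1}]$ the differential $[\delta,\cdot]+y\,dW\wedge$. The operator $\Theta=[\nabla,\delta]$ is a nilpotent section of $\cE[y]$ of degree zero, and $[\delta,\Theta]=-y\,dW$. Hence $e^\Theta$ is a cocycle. By \eqref{eq:homotopy} the complex $\cE[y^{\pm1}]$ is exact away from $\tZ$, so the class of $e^\Theta$ lifts uniquely to cohomology with supports in $\tZ$. Taking the $\cR$-linear supertrace gives
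\begin{equation}\label{eq:ch}
\str\,e^\Theta\in\HH^0_\tZ\bigl(\Omega^\bullet_\tX[y^{\pm1}],y\,dW\bigr)=\prod_m\HH^{2m}_\tZ(\tX,(\Omega^\bullet_\tX,dW)).
\end{equation}
On the right $\Omega^p_\tX$ has its usual degree $p$, and the $m$-th factor comes from the subcomplex with terms $y^{p-m}\Omega^p_\tX$.

At $y=1$ this is the localized Chern character of \cite{FK}, which follows \cite{KP}. Indeed, the Atiyah class is represented by $(\mathrm{id},[\nabla,\delta])$ \cite[Remark B.7]{FK}, and its exponential as defined there is $e^\Theta$. The categorical supertrace is the $\cR$-linear one, since $\cK$ is a finite locally free $\cR$-module. We write $\ch(\tau)=\sum_m\ch_m(\tau)$ for this class, with $\ch_m(\tau)\in\HH^{2m}_\tZ$. The Todd--Chern class is
\[
\tdch\,\KK(E,\tau,\sigma)=\Bigl(\frac{i}{2\pi}\Bigr)^n\td(E)\,\ch(\tau),\qquad \td(E)=\prod_j\frac{x_j}{1-e^{-x_j}},
\]
where the $x_j$ are the Chern roots of $E$ defined by its Atiyah class.

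\subsection{Purity}

\begin{Thm}\label{thm:purity}
The class $\tdch\,\KK(E,\tau,\sigma)$ lies in $\HH^{2n}_\tZ(\tX,(\Omega^\bullet_\tX,dW))$.
\end{Thm}

\begin{proof}
Let $\Psi:(\Omega^\bullet_\tX,dW)\to(\Omega^\bullet_\tX,2dW)$ be the isomorphism which multiplies $\Omega^p_\tX$ by $2^p$. Let $H$ be the operator which multiplies $\HH^{2m}$ by $2^{-m}$. Setting $y=2$ in \eqref{eq:ch} gives
\begin{equation}\label{eq:scale}
\ch(2\tau)=\Psi H\,\ch(\tau).
\end{equation}

Now set $y=1$. The square $\cK\ot_\cR\cK$ is a factorization of $2W$. Its endomorphism complex is $\cE'=\cE\ot_{\Omega^\bullet\ot\cR}\cE$, and the product connection gives $e^{\Theta'}=e^\Theta\ot e^\Theta$. The transposition $\sw$ of the two factors, with the Koszul sign, commutes with the differential. So $a\mapsto\str(\sw\circ a)$ is a chain map on $\cE'$. As $\cE'$ is exact away from $\tZ$, we obtain a class
\[
\Xi=\str(\sw\circ e^{\Theta'})\in\HH^{even}_\tZ(\tX,(\Omega^\bullet_\tX,2dW)).
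\]
We compute it in two ways. All the endomorphism complexes which occur are exact away from $\tZ$, so both computations are valid with supports in $\tZ$.

First, $\str(\sw\circ(a\ot a'))=\str(aa')$. Composition is a chain map from $\cE'$ to $(\cE,[\delta,\cdot]+2dW)$, and it takes $e^{\Theta'}$ to $e^{2\Theta}$. Since $\Theta$ has form degree one, $e^{2\Theta}=\Psi e^\Theta$. Therefore $\Xi=\Psi\,\ch(\tau)$.

Second, write $E\oplus E=E_+\oplus E_-$ for the eigenbundles of the transposition, each isomorphic to $E$. Filter the algebra $\cK\ot_\cR\cK$ by the powers of the ideal generated by $E_-^\vee$. The section $(\sigma,\sigma)$ lies in $E_+$. So the differential preserves the filtration, as do $\sw$ and the connection. The homotopies \eqref{eq:homotopy} preserve it too, if we choose $e$ in $E_+$. This is possible because $\tau\ot1+1\ot\tau$ restricts to $2\tau$ on $E_+$.

The filtered endomorphisms thus form a subcomplex of $\cE'$ which contains $e^{\Theta'}$ and is exact away from $\tZ$. On this subcomplex the supertrace factors through the associated graded. The associated graded factorization is $\KK(E,2\tau,\sigma)\ot\wedge^\bullet E_-^\vee$. On $\wedge^jE_-^\vee$ the transposition acts by $(-1)^j$, which cancels the sign in the supertrace. Therefore
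\[
\Xi=\ch(2\tau)\prod_j(1+e^{-x_j}).
\]

Compare the two answers, use \eqref{eq:scale}, and apply $\Psi^{-1}$. We find
\[
\ch(\tau)=H\ch(\tau)\cdot\prod_j(1+e^{-x_j/2}).
\]
On the other hand, $\td(E)\prod_j(1+e^{-x_j/2})=\prod_j x_j/(1-e^{-x_j/2})=2^nH\,\td(E)$. So the class $\td(E)\ch(\tau)$ is fixed by $2^nH$. This operator acts on $\HH^{2m}_\tZ$ by $2^{n-m}$, and the theorem follows.
\end{proof}

\subsection{Smooth zero loci}

\begin{Lemma}\label{lem:smooth}
Suppose that $\tY=Z(\sigma)$ is smooth, and write $\KK=\KK(E,\tau,\sigma)$.
\begin{enumerate}
\item Suppose that $\tY$ has codimension $n$. If $a\in\HH^*_{\tZ'}(\tX,(\Omega^\bullet_\tX,-dW))$ and $\tZ'\cap\tY$ is proper, then $\int_\tX a\wedge\tdch\,\KK=\int_\tY a$.
\item Suppose that $W=0$, that $\dim\tX=n$ and that $\tY$ is proper. Then $\int_\tX\tdch\,\KK=\int_\tY c_{\mathrm{top}}(E|_\tY/N_{\tY/\tX})$.
\end{enumerate}
\end{Lemma}

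\begin{proof}
The first homotopy in \eqref{eq:homotopy} does not involve $y^{-1}$, so $\cE[y]$ is exact away from $\tY$. Using this complex in \eqref{eq:ch}, we lift the image of $\tdch\,\KK$ in $\HH^{2n}_\tY$ to $\HH^{2n}_\tY(\Omega^{\ge n}_\tX,dW)$. The image of the lift in $H^n_\tY(\Omega^n_\tX)$ is obtained by setting $y=0$. It is the Todd--Chern class of the Koszul complex of $\sigma$, which is the pullback by $\sigma$ of the fundamental class of the zero section of $E$. Part (2) is now the excess intersection formula.

In (1), local cohomology of vector bundles along $\tY$ vanishes below degree $n$, algebraically and analytically. So $\HH^{2n}_\tY(\Omega_\tX^{\ge n},dW)$ injects into $H^n_\tY(\Omega_\tX^n)$. The function $W$ vanishes on $\tY$. Hence the current of integration over $\tY$ is closed for $\bar\partial+dW$ and gives a second lift of the fundamental class. The two lifts must agree.
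\end{proof}

\section{GLSM invariants and their grading}\label{sec:inv}

\subsection{State space}
Let $\inv$ be the involution $(x,h)\mapsto(\zeta x,h^{-1})$ of $I\cX$, where $\zeta\in\CR$ has $\chi(\zeta)=-1$. It takes $w$ to $-w$. The pairing $\eta(\gamma_1,\gamma_2)=\int_{I\cX}\gamma_1\wedge\inv^*\gamma_2$ on the finite-dimensional space $\State$ is nondegenerate \cite[\S4.1]{FK}. If $\cX_h$ is a component of $I\cX$ and $\gamma\in\HH^i(\cX_h,(\Omega^\bullet,dw))$, we put
\[
\deg\gamma=i+2\,\age(h)-2q ,
\]
where the age is computed on the tangent space of $\cX$.

\begin{Prop}\label{prop:nonneg}
The state space has no nonzero classes of negative degree.
\end{Prop}

\begin{proof}
Let $Z_h$ be the critical locus of $w$ on $\cX_h$. It is the preimage of $Z(dw)$, because at a fixed point the covector $dw$ is $h$-invariant. We may assume it is nonempty, of codimension $c$. The complex $(\Omega^\bullet_{\cX_h},dw)$ is a dual Koszul complex, so it is exact in degrees below $c$. It suffices to show that $c/2+\age(h)\ge q$.

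Choose $(v,h)$ general in a component of $Z_h$ of codimension $c$. By Lemma~\ref{lem:charge}, $v\in F$. Put $\xi=\xi_v$, let $N$ be a $\Gamma_v$-stable complement to $\fg v$ in $V$, and let $f(x)=w(v+x)$ for $x\in N$. Then $f$ is $h$-invariant and has weight $1$ for $\xi$. The trace of $\xi$ on $\fg$ is zero, so its trace on $N$ is $q$. If $x$ is a critical point of $f$ near $0$, then $v+x$ is critical for $w$ and lies in $F$. It follows that $\xi x\in N\cap\fg(v+x)=0$. Thus, near $0$, all critical points of $f$ are killed by $\xi$.

Take coordinates $x_j$ on $N$ in which $\xi$ has eigenvalues $q_j$ and $h$ has eigenvalues $e^{2\pi ia_j}$, with $0\le a_j<1$. After an analytic change of the coordinates with $q_j=a_j=0$, the reduced germ of $Z_h$ is a coordinate subspace. Put
\[
b_j=\begin{cases}0&\text{for the coordinates along }Z_h,\\ 1/2&\text{for the $c$ other coordinates with }a_j=0,\\ a_j&\text{if }a_j>0.\end{cases}
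\]
Every monomial of $f$ has $b$-weight at least $1$. Indeed, if it involves a coordinate with $a_j>0$, its $a$-weight is a positive integer. Otherwise it is a monomial of $f|_{N^h}$, and this function vanishes to order two along $Z_h$. So every monomial of $f$ has nonnegative weight for $m_j=b_j-q_j$.

For $t>0$, let $N_t$ be the coordinate subspace with coordinates those $x_j$ for which $m_j\le-t$. These have $q_j>0$. The restrictions $\partial_jf|_{N_t}$ therefore have an isolated common zero at the origin, and at least $\dim N_t$ of them are nonzero. If $\partial_jf|_{N_t}\ne0$, then $f$ contains the product of $x_j$ with a nonconstant monomial in the coordinates of $N_t$. This forces $m_j\ge t$. Hence
\[
\#\{j:m_j\ge t\}\ \ge\ \#\{j:m_j\le-t\}.
\]
Integrating over $t>0$ gives $0\le\sum_jm_j=c/2+\age(h)-q$.
\end{proof}

\subsection{Virtual classes}\label{sec:vir}
Let $\fB_{g,r}$ be the stack of triples $(C,P,\kappa)$, with no stability condition. It is smooth over the stack of twisted curves. A \emph{moduli problem} consists of a smooth stack $S$ over $\fB_{g,r}$, whose family of coarse curves has a relatively ample line bundle, and an open DM substack $LG_S$, of finite type, in the stack of LG quasimaps over $S$. Let $\Z_S\subseteq LG_S$ be the locus of quasimaps to $Z(dw)$. Only a neighborhood of $\Z_S$ will matter.

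In \cite{FK}, $S$ is required to map to the stable locus of $\fB_{g,r}$. For the construction and the three properties below, this serves only to supply a relatively ample bundle, in \cite[Proposition 2.10]{FK}. We use the construction for all moduli problems.

One chooses a $\pi_*$-acyclic resolution $\cA\to\cB$ of $P(V)$ on the universal curve, with an extension to $\cA$ of the restriction to the markings. Put $A=\pi_*\cA$ and $B=\pi_*\cB$. Then $LG_S$ is the zero locus of a section $\beta$ of $B$ on a smooth DM stack $\U_S$, which is open in the total space of $A$. The evaluation map extends to a smooth map $ev:\U_S\to(I\cX)^r$. The superpotential and the trace map of the curve give a factorization $\KK(B,\alpha,\beta)$ of $-\sum_iev_i^*w$ supported on $\Z_S$ \cite[\S3.4]{FK}. The virtual class is
\[
[\U_S]^\vir=\br_1\cdots\br_r\cdot\tdch\,\KK(B,\alpha,\beta),
\]
where $\br_i$ is the order of the $i$-th marking. We use the following properties.
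\begin{enumerate}
\item[(V1)] The data and the virtual class pull back along maps $S'\to S$ \cite[Corollary 3.9, Lemma B.13]{FK}.
\item[(V2)] Suppose that $\Z_S$ is proper and that $fgt$ is a map from $S$ to a moduli stack of stable curves. Then $\int_{\U_S}ev^*\gamma\wedge[\U_S]^\vir\wedge fgt^*b$ is independent of the choices \cite[Theorem 3.19, Corollary 4.12]{FK}.
\item[(V3)] Suppose that $S$ parametrizes the gluings, at their last markings, of objects of two moduli problems. Then $LG_S$ is the fiber product of the two stacks of quasimaps over $I\cX$, formed with $\inv\circ ev$ and $ev$. One may take for $\U_S$ the corresponding fiber product $\U_1\times_{I\cX}\U_2$, and the Todd--Chern classes multiply \cite[Theorem 3.22, Lemma 5.2, Corollary B.15]{FK}.
\end{enumerate}
The gluing theorem in (V3) holds over an arbitrary base, so the second problem may vary with a point of the first.

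Fix $s$. The $s$-stable quasimaps of type $(g,r,d)$ give a stack $\U_{g,r,d}$, and the invariants are defined by
\[
\langle\Omega_{g,r,d}(\gamma),b\rangle=\int_{\U_{g,r,d}}ev^*\gamma\wedge[\U_{g,r,d}]^\vir\wedge fgt^*b,\qquad b\in H^*(\Mbar_{g,r}).
\]
For every GLSM and every $s$ they satisfy the covariance, tree gluing and loop gluing axioms \cite[\S\S5.1--5.3]{FK}.

\subsection{Homogeneity}
\begin{proof}[Proof of Theorem~\ref{thm:main} (1)]
By Theorem~\ref{thm:purity} the virtual class has degree $2\rank B$. We have $\deg P(V)=c_1(d)+q(2g-2+r)$ and $\deg P(\fg)=0$. On the locus where the markings have types $h_1,\dots,h_r$, orbifold Riemann--Roch gives the following value for the difference of Euler characteristics:
\begin{equation}\label{eq:RR}
\chi(C,P(V))-\chi(C,P(\fg))=c_1(d)+(1-g)\hat c-\sum_i(\age(h_i)-q).
\end{equation}
The left side equals $\dim\U_{g,r,d}-\rank B-\dim\Mbar_{g,r}$. So $\Omega_{g,r,d}$ lowers the cohomological degree by twice \eqref{eq:RR}, which is the assertion.
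\end{proof}

\subsection{Caps}\label{sec:caps}
Let $L$ be a line bundle on a smooth DM stack $T$ of finite type. Let $\PP_L\to T$ be the bundle of lines in $L\oplus\cO$, with the section $\infty=\PP(L)$.

\begin{Def}
A \emph{cap} over a point of $T$ is a one-pointed LG quasimap of genus zero with a map $\phi$ from its coarse curve to the fiber of $\PP_L$, subject to the following conditions. The curve is a chain $C_0\cup\dots\cup C_k$, with $k\ge0$ and with the marking on $C_k$. The map $\phi$ is an isomorphism on $C_0$, contracts the other components, and sends the marking to $\infty$. The contracted components have positive level.
\end{Def}

For $s\ge d(\theta)$, the caps of degree $d$ are exactly the $s$-stable pairs for which $\phi$ has degree one and sends the marking to $\infty$. By Theorem~\ref{thm:FJR} they form a moduli problem whose locus $\Z$ is proper over $T$. A relatively ample bundle is $\phi^*\cO(1)$ times a large power of $P(\CC_\nu)$. We choose the resolution $\cA\to\cB$ once, equivariantly for the action of $\CC^\times$ on $\PP^1$, and use the induced resolution for every $(T,L)$. This gives a smooth map $\U^L_d\to T\times I\cX$.

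We push the virtual class forward along this map. Let $T'\to T$ be an \'etale map from an orbifold. After replacing $T'$ by any relatively compact open subset, Lemma~\ref{lem:sep} gives a separated neighborhood of $\Z$ over $T'$. Represent $[\U_d^L]^\vir$ there by a form whose support is proper over $T'$, integrate along the fibers, and apply $\inv^*$. The result is a class
\[
\bv_d(T,L)\in\HH^*(T'\times I\cX,(\Omega^\bullet,dw))=H^{*,*}(T')\ot\State .
\]
Here $H^{*,*}$ is Dolbeault cohomology. The K\"unneth formula applies because $(\Omega^\bullet_{I\cX},dw)$ has coherent cohomology with compact support. By (V1) and base change for fiber integrals, these classes commute with pullback in $T$.

\begin{Prop}\label{prop:cap}
There is a polynomial $\bv_d(z)\in\State[z]$ such that $\bv_d(T,L)=\bv_d(c_1(L^\vee))$ for all $(T,L)$. It is homogeneous of degree $-2c_1(d)$, where $\deg z=2$. Its degree in $z$ is at most $-c_1(d)$. In particular $\bv_0(z)$ is constant.
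\end{Prop}

\begin{proof}
By \eqref{eq:RR}, the caps whose marking has type $h$ have virtual dimension $c_1(d)+\dim\cX-q-\age(h)$ over $T$. By Theorem~\ref{thm:purity} they contribute a class of cohomological degree
\[
2\bigl(\dim\cX_h-c_1(d)-\dim\cX+q+\age(h)\bigr)
\]
in the sector $h^{-1}$. Since $\age(h)+\age(h^{-1})=\dim\cX-\dim\cX_h$, the class $\bv_d(T,L)$ has total degree $-2c_1(d)$. By Proposition~\ref{prop:nonneg}, it involves only classes of degree at most $-2c_1(d)$ on the base.

Choose a positive integer $N>-c_1(d)$. Define $\bv_d(z)$, of degree at most $N$, by the case $(T,L)=(\PP^N,\cO(-1))$. For general $(T,L)$, consider the bundle $\PP(\cO^{N+1}\oplus L)\to T$ with its tautological line bundle. By the projective bundle formula and the degree bound, its class has the form $\sum_{j\le N}c_1(\cO(1))^ja_j$ with $a_j\in H^{*,*}(T')\ot\State$. Restriction to $T\times\PP^N$ shows that $a_j$ is the coefficient of $z^j$ in $\bv_d(z)$. Restriction to the section $\PP(L)$ then gives the formula.
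\end{proof}

\section{The cohomological field theory}\label{sec:cohft}

\subsection{Forgetting tails}
We first define the cotangent classes which will appear. Let $(C_1,x_1)$ be an $s$-stable quasimap of type $(g,r+1,d_1)$ with last marking $x_1$, where $2g-1+r>0$. Let $0\le e\le s$. Consider the longest chain, possibly empty, of rational components with two special points which starts at $x_1$ and has level at most $s-e$. Contract it to obtain a pointed coarse curve $(C',x)$. The choice of chain is compatible with generization, so this works in families. The lines $T_xC'$ form a line bundle $L_e$ on $\U_{g,r+1,d_1}$, and we put $\psi_e=c_1(L_e^\vee)$. If $d_1=0$ the coarse curve is stable, and $\psi_e$ is the pullback of the cotangent class $\psi$ at the last marking of $\Mbar_{g,r+1}$.

\begin{Thm}\label{thm:tails}
For every GLSM, every $s$, and $2g-2+r>0$,
\begin{equation}\label{eq:tails}
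\rho_f^*\Omega_{g,r,d}(\gamma)=\sum_{\substack{d_1+d_2=d\\ d_2(\theta)\le s}}
fgt_*\Bigl(ev^*\gamma\wedge ev_{r+1}^*\bv_{d_2}(\psi_{d_2(\theta)})\wedge[\U_{g,r+1,d_1}]^\vir\Bigr).
\end{equation}
The formula also holds for $(g,r)=(0,2)$, if its left side is read as $\eta(\gamma)$ for $d=0$ and as $0$ for $d\ne0$.
\end{Thm}

\subsubsection{Setup for the proof}
Let $\fM_{g,r}$ be the stack of prestable curves. For $(C',x)\in\fM_{g,r+1}$ and $t\in\PP^1$, let $C'_{x,t}$ be the fiber over $t$ of the blow-up of $C'\times\PP^1$ at $(x,0)$. We regard it as an $r$-pointed curve. It equals $C'$ for $t\ne0$ and $C'\cup_x\PP(T_xC'\oplus\CC)$ for $t=0$. The resulting map $\fM_{g,r+1}\times\PP^1\to\fM_{g,r}$ is smooth, because $t$ is a smoothing parameter of the new node.

Let $\fN$ be the stack of tuples $(C',x,t,\phi:\underline C\to C'_{x,t})$. Here $\phi$ is a map of $r$-pointed prestable curves which is an isomorphism, except that for $t=0$ it may contract a chain of rational curves to the new node. A deformation of $\underline C$ induces a unique deformation of such a contraction. The smoothing parameter of the image node is, up to a unit, the product of those of the nodes above it; compare \cite{Beh}. It follows that $\underline C$ defines a smooth map $\fN\to\fM_{g,r}$. Hence $\fB_{g,r}\times_{\fM_{g,r}}\fN$ is smooth.

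Let $D_x\subset C$ be the preimage of $x$, which is a point when $t\neq0$. Give each component of $C'$ the level of the corresponding component of $C$, and add $\ell(D_x)$ to the level of the component through $x$. Let $S\subset\fB_{g,r}\times_{\fM_{g,r}}\fN$ be the locus of degree $d$ where all components of $C$ have nonnegative level and the following hold. In (a) and (b) the point $x$ is not counted as special.
\begin{enumerate}
\item[(a)] Every rational component of $C'$ with one special point has level greater than $s$.
\item[(b)] Every rational component of $C'$ with two special points has positive level or contains $x$.
\item[(c)] We have $\ell(D_x)\le s$, and the components contracted by $\phi$ have positive level.
\end{enumerate}
These conditions are preserved by generization, so $S$ is open. Consider the LG quasimaps over $S$ with all lengths at most $s$. By Lemma~\ref{lem:proper} the locus $\Z_S$ is a proper DM stack, so a neighborhood of it is a moduli problem. For the relatively ample bundle, take the product of the pullback of $\omega_{C'}^{\log}(x)^{\ot2}$, the pullback of the ideal sheaf of the exceptional divisor, and a large power of $P(\CC_\nu)$. Stabilizing $(C',x)$ gives $fgt:S\to\Mbar_{g,r+1}$.

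\subsubsection{Proof of \eqref{eq:tails}}
Let $b\in H^*(\Mbar_{g,r+1})$, and let $U$ be a separated neighborhood of $\Z_S$ in $\U_S$, as in Appendix~\ref{sec:sep}. The potentials cancel in $ev^*\gamma\wedge[\U_S]^\vir\wedge fgt^*b$. So this class is represented by a compactly supported $\bar\partial$-closed form $\omega$ on $U$.

For each term of the sum \eqref{eq:tails}, write $\U_1=\U_{g,r+1,d_1}$. Let $\U_2$ be the stack $\U^L_{d_2}$ of \S\ref{sec:caps} for $T=\U_1$ and $L=L_{d_2(\theta)}$. Let $\U_{12}\subset\U_2$ be the fiber product of $\U_2\to\U_1\times I\cX$ with the graph of $\inv\circ ev_{r+1}$. Then
\begin{align*}
\langle\rho_f^*\Omega_{g,r,d}(\gamma),b\rangle
&\overset{(1)}{=}\int_{t^*[\infty]}\omega\\
&\overset{(2)}{=}\int_{t^*[0]}\omega\\
&\overset{(3)}{=}\sum\int_{\U_{12}}ev^*\gamma\wedge[\U_1]^\vir\wedge[\U_2]^\vir\wedge fgt^*b\\
&\overset{(4)}{=}\sum\int_{\U_1}ev^*\gamma\wedge ev_{r+1}^*\bv_{d_2}(\psi_{d_2(\theta)})\wedge[\U_1]^\vir\wedge fgt^*b .
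\end{align*}

Equality (1) is Lemma~\ref{lem:infty} together with (V1). For (2), the Poincar\'e--Lelong formula shows that the difference of the two divisors is a multiple of $\bar\partial\partial\log|t|$ as a current. It therefore vanishes on $\omega$.

For (3), we pass to the normalization of the reduced divisor $t=0$, which amounts to choosing a node of $C$ in $D_x$. Let $\br$ be the order of this node. The corresponding branch has multiplicity $\br$ in $t^*[0]$, because the smoothing parameter of the coarse node is the $\br$-th power of that of the orbifold node. Adding a section of the gerbe at the node is a map of degree $1/\br$. Thus $\int_{t^*[0]}\omega$ is the integral of $\br^2\omega$ over the resulting space. Lemma~\ref{lem:zero} identifies that space with a space of gluings, and (V1)--(V3) give (3). One factor $\br$ is part of $[\U_1]^\vir$ and the other is part of $[\U_2]^\vir$.

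For (4), integrate along the fibers of $\U_{12}\to\U_1$ over a separated neighborhood of $\Z_{g,r+1,d_1}$, and apply Proposition~\ref{prop:cap}. The virtual classes are even, so no signs arise. \qed

\subsubsection{The two fibers}
Let $S_\infty$ and $\Z_\infty$ be the fibers of $S$ and $\Z_S$ over $t=\infty$.

\begin{Lemma}\label{lem:infty}
The stack $\Z_\infty$ is a proper DM stack, and
\[
\int ev^*\gamma\wedge[\U_{S_\infty}]^\vir\wedge fgt^*b=\langle\rho_f^*\Omega_{g,r,d}(\gamma),b\rangle .
\]
\end{Lemma}

\begin{proof}
Suppose first that $(g,r,d)\neq(0,2,0)$. Let $\fC$ be the universal orbicurve over the stable locus of $\fB_{g,r}$. To a point $x\in C$, Knudsen's construction associates a contraction $\varpi:(\tilde C,x)\to C$, which inserts a rational bridge through $x$ if $x$ is special. See \cite[\S9.1]{AV} and \cite[\S8.1]{AGV} for the orbifold case. We have $\RR\varpi_*\cO=\cO$ and $\varpi^*\omega_C^{\log}=\omega_{\tilde C}^{\log}$.

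Pulling back $(P,\kappa)$ defines $j:\fC\to S_\infty$. This map is \'etale: the coordinates of $x$ on the branches of $C$ become the smoothing parameters of the new nodes, and $\varpi^*$ identifies the cohomology of the bundles $P(\fg)$. Moreover $j$ identifies the universal curve over $\Z_{g,r,d}$ with $\Z_\infty$. Indeed, an object of $\Z_\infty$ fails to be stable, once $x$ is forgotten, only if $x$ lies on a bridge of level zero. Near such a bridge there are no base points and $\omega^{\log}$ is trivial. So $u$ is a representable map to $\cX$ which is constant on the bridge at the level of coarse spaces, and it contracts uniquely as in the references above. In particular $\Z_\infty$ is a proper DM stack.

Take $\cA$ and $\cB$ locally free. Then $\varpi^*\cA\to\varpi^*\cB$ is a resolution on $\tilde C$ with the same pushforward. The residues and trace maps on $C$ and $\tilde C$ are compatible, so $\alpha$ is also pulled back. By (V2) and the \'etaleness of $j$, our integral equals
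\[
\int_{\fC_{U'}}\pi^*\omega'\wedge fgt^*b .
\]
Here $U'$ is a separated neighborhood of $\Z_{g,r,d}$, the map $\pi:\fC_{U'}\to U'$ is the universal curve, and $\omega'$ is a compactly supported form representing $ev^*\gamma\wedge[\U_{g,r,d}]^\vir$. If $(g,r)=(0,2)$, then $b$ is a constant and the integral vanishes for reasons of dimension.

If $2g-2+r>0$, then $\fC_{U'}$ maps properly and birationally to $U'\times_{\Mbar_{g,r}}\Mbar_{g,r+1}$. This fiber product is the flat pullback of the diagonal of $\Mbar_{g,r}$ to $U'\times\Mbar_{g,r+1}$. Its current of integration thus represents the pullback of the diagonal class. The K\"unneth decomposition of the diagonal turns the integral into $\int_{U'}\omega'\wedge fgt^*\rho_{f*}b$, as required.

Now let $(g,r,d)=(0,2,0)$. By (a) and (b), the coarse curve is $\PP^1$ with markings $0,\infty$ and with $x=1$. As above, $u$ is a representable map to $\cX$ which is constant on coarse spaces. Hence $C=[\PP^1/\mu_m]$, and these maps are parametrized by $I\cX$ \cite[Lemma 3.3]{CCK}. With the two gerbe sections, $LG_{S_\infty}$ is a gerbe of degree $m^{-2}$ over $I\cX$. So $\Z_\infty$ is proper. We have $H^1(C,u^*T_\cX)=0$, so $\beta$ is transverse to the zero section. A trivializing section of $\omega^{\log}$ has opposite residues at the markings, so the two evaluations differ by $\inv$. The factor $\br_1\br_2=m^2$ cancels the degree of the gerbe, and Lemma~\ref{lem:smooth} (1) gives $\eta(\gamma)$.
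\end{proof}

\begin{Lemma}\label{lem:zero}
Cutting at the chosen node identifies the following stacks.
\begin{enumerate}
\item Quasimaps over $S$ with $t=0$ and lengths at most $s$, together with a node in $D_x$ and a section of its gerbe.
\item Gluings of an $s$-stable quasimap of type $(g,r+1,d_1)$ with a cap of degree $d_2$ for the line $L_{d_2(\theta)}$, where $d_1+d_2=d$ and $d_2(\theta)\le s$.
\end{enumerate}
The identification is induced by one of the underlying stacks of curves with bundles, and it commutes with the maps to $\Mbar_{g,r+1}$.
\end{Lemma}

\begin{proof}
Cut $C$ into $C_1$ and $C_2\subseteq D_x$, and put $e=\ell(C_2)\le s$. The map $\phi$ is the same as a contraction $\underline C_1\to C'$ together with a map $\underline C_2\to\PP(T_xC'\oplus\CC)$. By (c) the latter makes $C_2$ a cap.

The components of $C_1$ in $D_x$ have two special points and positive level. Let $D$ be the component of $C_1$ which maps onto the component of $C'$ through $x$. It has one more special point than its image. If it is rational with two special points, then (a) reads
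\begin{equation}\label{eq:maximal}
\ell(D)+\ell(D_x)>s .
\end{equation}
With (c) this gives $\ell(D)>0$. So $C_1$ is $s$-stable. Furthermore, (c) and \eqref{eq:maximal} say exactly that the chain contracted by $\underline C_1\to C'$ is the longest one of level at most $s-e$. Hence $T_xC'=L_e$.

Conversely, given a gluing as in (2), contract this longest chain to define $(C',x)$. The same inequalities give (a)--(c). Both constructions work in families and involve only the levels of components. They are mutually inverse, and contracting the chain does not change the stabilization.
\end{proof}

\subsubsection{Properness}
Let $R$ be a complete discrete valuation ring. The next lemma is the usual bookkeeping of base points; compare \cite[\S7.1]{CKM}.

\begin{Lemma}\label{lem:levels}
Let $(C,u)$ and $(C',u')$ be LG quasimaps over $R$ with the same generic fiber, and suppose that the identification extends to a morphism $\varpi:\underline C\to\underline C'$. If $\varpi^{-1}(p)$ is a curve, then it is a tree of rational curves and its level is the length $l'(p)$ of $u'$ at $p$. The level of a component of the closed fiber of $C'$ is that of its strict transform plus those of the trees over its points.
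\end{Lemma}

\begin{proof}
The closed fiber of $\underline C'$ is reduced, so $\varpi_*\cO=\cO$. The closed fibers have the same genus, so the contracted curves are rational trees.

Take $m$ sufficiently divisible, and let $\cL,\cL'$ be the line bundles $P(\CC_{m\nu})$, $P'(\CC_{m\nu})$ on the coarse curves. The semi-invariants of weight $m\nu$ give sections of both, which agree generically and generate away from the base points. The generic isomorphism therefore extends to a map $\cL\to\varpi^*\cL'$ outside finitely many regular points of the surface $\underline C$, and hence everywhere. It is an isomorphism over every point which is not a base point of $u'$. This proves the claim when $l'(p)=0$, and it shows that the zero divisor of the map is exceptional.

If $p$ is a base point, it is a smooth point of the closed fiber. Let $N_p$ be the part of the zero divisor over $p$, and let $D$ be the strict transform of the component through $p$. The node where $D$ meets $\varpi^{-1}(p)$ is not a base point of $u$, so $N_p\cdot D=m\,l'(p)$. The divisor $N_p$ has degree zero on the closed fiber. Hence $\cL$ has degree $m\,l'(p)$ on $\varpi^{-1}(p)$, and its degree on $D$ drops by the same amount.
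\end{proof}

\begin{Lemma}\label{lem:proper}
The stack $\Z_S$ is a proper DM stack.
\end{Lemma}

\begin{proof}
Over $t\neq0$ it is $\Z_\infty\times\mathbb A^1$. By Lemma~\ref{lem:zero}, Lemma~\ref{lem:degrees} and Theorem~\ref{thm:FJR}, the fiber over $t=0$ receives a proper quasi-finite surjection from a proper DM stack. So that fiber is proper, and $\Z_S$ is of finite type with finite stabilizers. It remains to check the valuative criterion when $t$ is a nonzero element of the maximal ideal of $R$. We allow finite extensions of $R$.

\emph{Existence.} Extend the generic point to an $R$-point $(C',x,u')$ of $\Z_\infty$. Form $C'_{x,t}$ over $R$ and embed it in $\PP^N_R$. The generic fiber becomes an $s$-stable pair. Let $(C,u,\phi)$ be its stable extension. Then $\phi$ maps to $C'_{x,t}$, and we apply Lemma~\ref{lem:levels} to the composite $\varpi:\underline C\to C'$.

A tree over a special point has level zero and contains a component with at most two special points. A tree over any other point $p\neq x$ has level at most $s$ and contains a component with one special point. Both are excluded by stability of the pair. The tree $D_x$ has level $l'(x)\le s$, so none of its components contracted by $\phi$ has only one special point. It is therefore a chain ending in the exceptional curve, and its contracted components have positive level. This is (c). The levels induced on $C'$ are those of $u'$, which gives (a) and (b).

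\emph{Uniqueness.} Take any extension to an $R$-point of $\Z_S$. Outside the closed fiber of $D_x$, it defines an LG quasimap on the complement of one regular closed point of $C'$. The bundle $P(V)$ extends across this point. So does its reduction to $\Gamma$, because $GL(V)/\Gamma$ is affine, and so do $\kappa$ and $u$. By Lemma~\ref{lem:levels} the new base point has length $\ell(D_x)\le s$, and the levels are those occurring in (a) and (b). We thus obtain an $R$-point of $\Z_\infty$, which is determined by its generic fiber. This determines $C'_{x,t}$. Now $(C,u,\phi)$ is an $s$-stable pair, and it is determined as well, up to unique isomorphism.
\end{proof}

\subsection{The unit}
Let $\star$ be the product on $\State\ot\Lambda$ defined by $\eta(\gamma_1\star\gamma_2,\gamma_3)=\Omega_{0,3}(\gamma_1,\gamma_2,\gamma_3)$. It is supercommutative and associative, by covariance and tree gluing. The second axiom in \eqref{eq:unit} says that $\one$ is its identity. So a unit is unique, and ours agrees with that of \cite{FK} when their theorem applies. Put
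\[
\bv=\sum_{d(\theta)\le s}Q^d\,\bv_d(0).
\]

\begin{proof}[Proof of Theorem~\ref{thm:main} (2)--(4)]
Suppose that $\bv_d(z)$ is constant whenever $d(\theta)\le s$. Then Theorem~\ref{thm:tails} gives the first axiom in \eqref{eq:unit} for $\one=\bv$, and its case $(g,r)=(0,2)$ gives the second. If $s=0$, only $d=0$ occurs by Lemma~\ref{lem:degrees}, and $\bv_0(z)$ is constant by Proposition~\ref{prop:cap}. This proves (2). Under the hypothesis of (4) we have $c_1(d)\geq0$ on $\mathrm{Eff}$, so every $\bv_d(z)$ is constant. This proves (4).

It remains to prove necessity in (3). Suppose that a unit $\one$ exists and that some $\bv_d(z)=\sum_j\bv_{d,j}z^j$ with $d(\theta)\le s$ is not constant. Let $e$ be the least value of $d(\theta)$ for which this happens, and work modulo the $Q^d$ with $d(\theta)>e$. In \eqref{eq:tails} a positive power of $z$ can then occur only when $d_1=0$. Therefore
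\begin{equation}\label{eq:lowest}
\rho_f^*\Omega_{0,r}(\gamma)\equiv\Omega_{0,r+1}(\gamma,\bv)+\sum_{d(\theta)=e}Q^d\sum_{j\ge1}\psi^j\,\Omega_{0,r+1,0}(\gamma,\bv_{d,j}).
\end{equation}
For $r=2$ the left side is $\eta$ and the last sum vanishes. So multiplication by $\bv$ is congruent to the identity, and $\one\equiv\bv\star\one=\bv$. It follows that the last sum in \eqref{eq:lowest} vanishes for every $r$.

By the case $d=0$ of Theorem~\ref{thm:tails}, the class $\bv_0$ is a unit for the degree zero invariants. Taking $\gamma=\gamma_1\ot\bv_0^{\ot(r-1)}$, we find for each $d$ with $d(\theta)=e$ that
\[
\sum_{j\ge1}\eta(\gamma_1,\bv_{d,j})\,\psi^j=0\quad\text{in }H^*(\Mbar_{0,r+1}).
\]
Now $\psi^j\ne0$ for $j\le r-2$, and $\eta$ is nondegenerate. Taking $r$ large gives $\bv_{d,j}=0$ for all $j\geq1$, a contradiction.
\end{proof}

\begin{Cor}
For every GLSM and every stability, the second axiom in \eqref{eq:unit} has a unique solution.
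\end{Cor}

\begin{proof}
Multiplication by $\bv_0$ is the identity modulo the maximal ideal of $\Lambda$, so it is invertible. Let $a$ be the solution of $\bv_0\star a=\bv_0$. Then $\bv_0\star(a\star\gamma)=\bv_0\star\gamma$, and hence $a\star\gamma=\gamma$, for all $\gamma$.
\end{proof}

\subsection{Examples}
The first example shows that the hypotheses of \cite{FK} cannot always be met by a suitable choice of R-charge.

\begin{example}
Fix $k>n\ge2$. Let $\Gamma=GL_n\times\CC^\times$ act on $V=\mathrm{End}(\CC^n)\oplus\CC^n$ by $(a,t)(M,v)=(t\,aMa^{-1},av)$. Put
\[
w=\mathrm{tr}\,M^k,\qquad\chi=t^k,\qquad\nu=\det(a)\,t^{n(n-1)/2}.
\]
The stable and semistable loci consist of the pairs for which $v$ is a cyclic vector. So $\cX=[\CC^n/\mu_k]$, with the elementary symmetric functions of the eigenvalues of $M$ as coordinates. The partial derivatives of $w$ are nonzero multiples of the complete symmetric functions $h_{k-1},\dots,h_{k-n}$, whose only common zero is the origin. This is the Kazama--Suzuki superpotential. A vector fixed by a central R-charge has $M=0$ and is unstable, while the origin of $\cX$ is a fixed point. So $\cX^{\CR}\neq[(V^{ss})^{\CR}/G]$ for every choice of $\CR$. Since $\det V|_G=\theta$ in $\widehat G_\QQ$, Theorem~\ref{thm:main} gives a homogeneous theory with unit for every stability.
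\end{example}

By Proposition~\ref{prop:cap}, a unit exists if $c_1(d)>-1$ for all $d\in\mathrm{Eff}$ with $d(\theta)\le s$. The second example shows that this bound is sharp.

\begin{Prop}\label{prop:counter}
Let $\Gamma=(\CC^\times)^2$ act diagonally on $V=\CC^2$, with coordinates $(p,x)$. Put
\[
w=p^4x^2,\qquad\chi(t_1,t_2)=t_1^4t_2^2,\qquad\nu(t_1,t_2)=t_1 .
\]
The invariants of this GLSM have a unit if and only if $\varepsilon>1$.
\end{Prop}

\begin{proof}
Here $V^{ss}=\{p\ne0\}$ and $\cX=[\CC/\mu_2]$ with $w=x^2$. The state space is spanned by the fundamental class $\gamma_0$ of the twisted sector. An LG quasimap amounts to an effective divisor $D=\mathrm{div}(p)$ away from the special points, a square root $\cS$ of $\omega^{\log}$, and a section $x$ of $\cS(-2D)$. Its degree is the integer $d=\deg D$, and $c_1(d)=-d$. In particular $\Lambda=\CC[[Q]]$. For $s<1$ only $\bv_0$ enters Theorem~\ref{thm:main} (3), so there is a unit.

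Let $s\geq1$. A unit would have the form $a\gamma_0$ with $0\neq a\in\Lambda$. The first axiom in \eqref{eq:unit} would force $\Omega_{0,4}(\gamma_0^{\ot4})$ to lie in $H^0(\Mbar_{0,4})\ot\Lambda$. We show that $\int_{\Mbar_{0,4}}\Omega_{0,4,1}(\gamma_0^{\ot4})\neq0$.

In genus zero with all markings twisted, a degree count starting from the leaves shows that every node is twisted. The pushforward of $\cS$ to each coarse component is then $\cO(-1)$. So $\RR\pi_*\cS=0$ and $x=0$. As $s\ge1$, stability in type $(0,4,1)$ means that $\underline C$ is stable when $D$ is counted as a fifth marking. The stack of stable quasimaps is thus smooth and proper, and it is quasi-finite of positive degree over $\Mbar_{0,5}$. Its excess bundle is
\[
R^1\pi_*\cS(-2D)\cong\pi_*(\cS|_{2D}),
\]
which has Chern roots $\psi/2$ and $3\psi/2$, where $\psi$ is the cotangent class at $D$. By Lemma~\ref{lem:smooth} (2), the integral is a positive multiple of $\frac34\int_{\Mbar_{0,5}}\psi^2=\frac34$.
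\end{proof}

\appendix
\section{Separated neighborhoods}\label{sec:sep}

The stacks $\U_S$ need not be separated, and a proper substack need not have a separated open neighborhood. It does have a separated \'etale neighborhood in the analytic category.

\begin{Lemma}\label{lem:sep}
Let $\tX$ be a second countable smooth analytic DM stack, let $\tZ$ be a separated closed substack, and let $K$ be a compact subset of $\tZ$. There are an orbifold $U$ and an \'etale map $U\to\tX$ such that $U\times_\tX\tZ\to\tZ$ is an open embedding whose image contains $K$.
\end{Lemma}

\begin{proof}
Present $\tX$ by an \'etale groupoid $X_1\rightrightarrows X_0$ of Hausdorff manifolds, and choose a metric on $X_0$. Let $Z_0\subset X_0$ be the preimage of $\tZ$. Choose a relatively compact open set $O\subset X_0$ meeting every orbit over $K$. Since $\tZ$ is separated, the set $A$ of arrows with both ends in $\overline O\cap Z_0$ is compact. Choose a relatively compact open set $N\subset X_1$ which is stable under inversion and contains $A$ and the identity arrows of $\overline O$.

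Let $U_0$ be the set of points of $O$ at distance less than $\epsilon$ from $\overline O\cap Z_0$. Let $U_1$ be the set of arrows in $N$ with both ends in $U_0$. For small $\epsilon$, the set $U_1$ is closed under composition. Otherwise, letting $\epsilon\to0$ and passing to a subsequence in $\overline N$, we would find two arrows of $A$ whose composite is not in $N$. But this composite lies in $A$.

Similarly, for small $\epsilon$ no arrow of the compact set $\overline N\setminus N$ has both ends in $U_0$. Then $U_1$ is the preimage of $U_0\times U_0$ in $\overline N$, so it is proper over $U_0\times U_0$. Take $U=[U_0/U_1]$. It is separated, and $U_1$ contains every arrow between points of $U_0\cap Z_0$.
\end{proof}

If $\tZ$ is compact we take $K=\tZ$ and call $U$ a \emph{separated neighborhood} of $\tZ$. Any two are refined by their fiber product. By excision, cohomology with supports in $\tZ$ is the same on $U$ and on $\tX$. The trace of \cite[Appendix A]{FK} is computed by splitting a class into classes with small compact supports and integrating each of them, so it too is the same on $U$ and on $\tX$. On $U$, a class supported on $\tZ$ is represented by a Dolbeault form with compact support, and the trace is the integral of this form.

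\end{document}
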